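\documentclass[aps,eqsecnum,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Positron annihilation in the electron gas at low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low--density behavior of a positron in the electron gas from the many--body Schr\"odinger equation, with error bounds that are uniform in the particle number. We prove that the positron binds exactly two electrons and forms a Ps$^-$ ion. The electron--positron distribution function at contact is $Ar_s^3+B+O(1/r_s)$, where $A$ and $B$ are matrix elements of the free ion. The annihilation rate thus reaches its limit as $r_s^{-3}$, and the intermediate powers found in current parametrizations are absent. The positron correlation energy, averaged over the particle number, exceeds the energy of Ps$^-$ by $4\alpha/3r_s+O(r_s^{-3/2})$ Hartree, where $\alpha$ is the Madelung constant of classical jellium and $1.194\le4\alpha/3\le1.2$. No diagrammatic approximation is made, and we do not assume that the electrons crystallize.
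\end{abstract}
\maketitle

\section{Introduction}

The lifetime of a positron in a metal measures the density of electrons at its position. In a homogeneous electron gas of density $\rho=3/4\pi r_s^3$, the spin--averaged annihilation rate is \cite{Ferrell,ADK}
\begin{equation}
\frac1\tau=\frac{12}{r_s^3}\,g^{\rm IB}(0)\times10^9\,{\rm sec}^{-1},
\label{tau}
\end{equation}
where $g^{\rm IB}$ is the distribution function of the positron (``impurity'') and the electrons (``background''). Its contact value and the positron correlation energy are the inputs of two--component density functional theory \cite{BN}.

At metallic densities both quantities have been calculated by ladder summations \cite{Kahana}, by a bosonic treatment of the electron gas \cite{AP}, and by Fermi hypernetted chain methods \cite{Lantto}. Such methods run into trouble when the positron binds electrons. Lowy and Jackson \cite{LJ} placed this point at $r_s\ge6.2$. Apaja, Denk, and Krotscheck \cite{ADK} found that their optimized hypernetted chain equations lose their solution at $9.4\le r_s\le10$. They read this as positronium formation, and stressed that their wave function cannot describe lower densities. The fixed--node Monte Carlo calculations of Drummond {\it et al.} \cite{DLNP}, which are the present benchmark, end at $r_s=8$.

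It has long been expected that the limiting object is the negative ion Ps$^-$ \cite{Ferrante,AP}. This limit is imposed on the fits of Refs.~\onlinecite{BN,DLNP}, which approach it with assumed powers of $r_s$. We know of no derivation of the limit or of its corrections. There are two obstacles. One must exclude that the positron binds more than two electrons. One must also control the field that an infinite, strongly correlated electron gas exerts on the ion.

We shall prove the following. Consider $N$ electrons and one positron in a periodic box, in Hartree units. Let $R_k$ be the distance from the positron to its $k$--th nearest electron, and let $\epsilon_2$ be the energy of Ps$^-$. For all sufficiently large $r_s$, all $N\ge r_s^3$, and every ground state, with constants independent of $N$ and $r_s$:
\begin{itemize}
\item Exactly two electrons are bound. The probabilities obey
\begin{equation}
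P(R_3\le cr_s)\le Ce^{-c\sqrt{r_s}},\qquad P(R_2\ge t)\le Ce^{-c\sqrt t}\quad(t\le cr_s).
\label{res1}
\end{equation}
\item With $A$ and $B$ given in Eq.~(\ref{AB}),
\begin{equation}
g^{\rm IB}(0)=Ar_s^3+B+O(r_s^{-1}).
\label{res2}
\end{equation}
\item The energy $E^I$ is related to the energy $E_{N-1}$ of $N-1$ electrons in the same box by
\begin{equation}
E^I=E_{N-1}+\epsilon_2+O(r_s^{-3/2}).
\label{res3}
\end{equation}
\end{itemize}
The correlation energy follows from Eq.~(\ref{res3}) and is given in Eq.~(\ref{mu}).

We first derive two stability estimates for the background. We then treat a positron with $k$ electrons in empty space, and combine these results to isolate the ion in the gas. The annihilation rate is calculated last.

\section{The electron background}

\subsection{Hamiltonian}

The box has side $L$, with $\rho=N/L^3$, so that $L\ge r_s^2$. Distances $|x|$ are measured on the torus. The periodic Coulomb potential is defined by $-\nabla^2v=4\pi(\delta-L^{-3})$ and $\int v=0$. It satisfies $|v|\le C/|x|$, $|\nabla v|\le C/|x|^2$, and
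\begin{equation}
v(x)=\frac1{|x|}+v_0+O(|x|^2/L^3)\quad(|x|\le L/3),\qquad|v_0|\le C/L.
\label{v}
\end{equation}
For $M$ electrons of spin $\frac12$ in this box let
\[
H_M=-\frac12\sum_{j=1}^M\nabla_j^2+\sum_{i<j}v(x_i-x_j),\qquad\varphi(x)=\sum_{j=1}^Mv(x-x_j),
\]
and let $E_M$ be the lowest eigenvalue of $H_M$. With the positron at $x_0$,
\begin{equation}
H^I=H_N-\tfrac12\nabla_0^2-\varphi(x_0).
\end{equation}
We denote by $\Psi$ any normalized ground state of $H^I$, and define $\rho g^{\rm IB}(y)=\langle\Psi,\sum_j\delta(x_j-x_0-y)\Psi\rangle$. Throughout, $r_s$ is large, and $C$ and $c$ are positive constants independent of $N$ and $r_s$.

\subsection{Smearing and localization}

Let $\beta_d$ be the normalized uniform density on the ball of radius $d$, and $\varphi_d=\beta_d*\varphi$. Newton's theorem gives
\begin{equation}
\varphi(x)-\varphi_d(x)=\sum_jw_d(|x-x_j|)-\frac{2\pi M}{5L^3}d^2,
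\label{newton}
\end{equation}
where the sum includes periodic images. Here $w_d(r)=1/r-3/2d+r^2/2d^3$ for $r<d$, and $w_d=0$ otherwise. This function is nonnegative and nonincreasing, and $1/r-3/2d\le w_d(r)\le1/r$.

Let ${\cal N}_d(x)$ be the number of electrons within $d$ of $x$. If $d\ge D$, then $\beta_D*w_{4d}\ge1/8d$ on the ball of radius $d$. Convolving Eq.~(\ref{newton}) with $\beta_D$ yields, for $M\le N$,
\begin{equation}
{\cal N}_d\le8d\,[\varphi_D-\beta_{4d}*\varphi_D]+C(d/r_s)^3.
\label{count}
\end{equation}

We use the standard localization formulas \cite{CFKS}. If $H\Xi=E\Xi$ and $f$ is a real Lipschitz function of the coordinates, then
\begin{equation}
\langle f\Xi,(H-E)f\Xi\rangle=\tfrac12\langle\Xi,|\nabla f|^2\Xi\rangle.
\label{ims}
\end{equation}
If $\sum_SJ_S^2=1$, then $H=\sum_SJ_SHJ_S-\frac12\sum_S|\nabla J_S|^2$.

To {\it split the electrons at radii\/} $a<b$, take smooth radial functions with $\chi^2+\theta^2=1$, where $\chi=1$ for $r\le a$ and $\chi=0$ for $r\ge b$. Put $J_S=\prod_{j\in S}\chi(r_j)\prod_{j\notin S}\theta(r_j)$, with $r_j$ measured from a fixed point or from the positron. Each piece has $k=|S|$ ``inner'' electrons with $r_j\le b$, and ``outer'' electrons with $r_j\ge a$. It is antisymmetric in each group. The localization error is at most $C/(b-a)^2$ for each electron in the shell $a\le r\le b$. A prime on $\varphi$ will denote the potential of the outer electrons.

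\subsection{Background energy calculation}

Let ${\cal E}(M,m)$ be the lowest energy of $M$ electrons and $m$ static charges $-1$, minimized over the positions of the static charges. We show that, for $m\ge1$ and $M+m\le2N$,
\begin{equation}
{\cal E}(M,m)\le{\cal E}(M+1,m-1)\le{\cal E}(M,m)+Cr_s^{-3/2}.
\label{insert}
\end{equation}
The first inequality follows by dropping the kinetic energy of one electron.

For the second we adapt Lieb's argument for the separation of classical charges (see Ref.~\onlinecite{LLS}; Thoma \cite{Thoma} uses such averaging at positive temperature). The minimum defining ${\cal E}(M,m)$ is attained, since the energy is continuous in the static positions and diverges when two of them meet. Let $\Xi$ be a corresponding ground state, $z$ one of the static positions, and $R$ the distance from $z$ to the nearest electron. Displacing $z$ cannot lower the energy. Averaging the displacement over $\beta_{r_s}$, and applying Eq.~(\ref{newton}) to all other charges, gives $\langle w_{r_s}(R)\rangle\le3/5r_s$. Hence $\langle1/R\rangle\le2.1/r_s$ and $P(R\le r_s/5)<1/2$.

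Multiply $\Xi$ by a function of $R$ that rises linearly from 0 at $r_s/10$ to 1 at $r_s/5$, and normalize. By Eq.~(\ref{ims}) this costs at most $Cr_s^{-2}$. Now replace the charge at $z$ by an electron in a radial orbital of radius $b=r_s^{3/4}$. The supports are disjoint, so antisymmetrization does not change the energy. The kinetic energy rises by $Cb^{-2}$ and, by Newton's theorem, the potential energy by at most $C\rho b^2$. This proves Eq.~(\ref{insert}).

We draw four conclusions. First, for $(M,m)=(N-2,1)$ we may insert into the same cavity a Ps$^-$ ion in its rotationally invariant ground state. We cut off its internal coordinates at $b$ and put its center of mass in a radial orbital of radius $b$. Its net charge is $-1$, so the same estimates and Eq.~(\ref{v}) give
\begin{equation}
E^I\le E_*+Cr_s^{-3/2},\qquad E_*\equiv E_{N-1}+\epsilon_2.
\label{upper}
\end{equation}

Second, iteration compares $E_M$ with the classical minimum $E_M^{\rm cl}={\cal E}(0,M)$:
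\begin{equation}
E_M^{\rm cl}\le E_M\le E_M^{\rm cl}+CMr_s^{-3/2}.
\label{cl}
\end{equation}

Third,
\begin{equation}
|E_{M+1}-E_M|\le C/r_s\qquad(M<2N).
\label{step}
\end{equation}
Indeed, averaging a static charge over the box gives ${\cal E}(M,1)\le E_M$, which with Eq.~(\ref{insert}) is the upper bound. Removing one electron gives $E_{M+1}\ge E_M+2E^{\rm cl}_{M+1}/(M+1)$. Onsager's argument \cite{Onsager} gives $E_M^{\rm cl}\ge-CM/r_s$, because $v\ge\beta_{r_s}*\beta_{r_s}*v-Cr_s^2/L^3$ and the smeared kernel is positive semidefinite.

Fourth, let $\sigma$ be a density of integer mass $m\le2N-M$, with $0\le\sigma\le\sum_{i=1}^k\beta_b(\cdot-z_i)$ for some points $z_i$ and some $b\le L/4$. Distribute $m$ static charges independently according to $\sigma/m$. Their mean mutual energy is at most $Ck^2/b$. Equations (\ref{insert}) and (\ref{step}) therefore give the operator inequality
\begin{equation}
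H_M-E_M+\int\varphi\,\sigma\ge-C\left(\frac k{r_s}+\frac{k^2}b\right),
\label{sigma}
\end{equation}
with an absolute constant $C$.

\subsection{Response to a test charge}

Fix an integer $q\ge1$ and a ratio $D/r_s\le1$. We show that, for $N/2\le M\le N$ and every point $z$,
\begin{equation}
H_M-E_M\ge\pm q\,\varphi_D(z)-C/r_s,
\label{test}
\end{equation}
where $C$ and the required size of $r_s$ depend only on $q$ and $D/r_s$. By convex combination, the right side may then be replaced by $\int\varphi_D\,d\nu-C/r_s$ for any signed measure $\nu$ of total variation at most $q$.

The lower sign is a case of Eq.~(\ref{sigma}). For the upper sign take $z=0$, and let $E'$ be the lowest eigenvalue of ${\cal H}=H_M-q\varphi_D(0)$. Put $m=qn^3$, with an absolute integer $n\ge12$ chosen below, and let $d\ge2r_s$ be a fixed multiple of $r_s$. We distinguish two regions.

{\it At most $m$ electrons within $d$ of the origin.} By translation invariance, ${\cal H}-E'\ge q[\varphi_D(y)-\varphi_D(0)]$ for every $y$. Average $y$ over $\beta_{d/2}$. The function $\beta_D*w_{d/2}$ is at most $3/2D$ and vanishes beyond $d$. Equation (\ref{newton}) then gives, on states supported in this region,
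\begin{equation}
{\cal H}-E'\ge q\left[\frac{3d^2}{80r_s^3}-\frac{3m}{2D}\right]\ge\frac1{r_s},
\label{sparse}
\end{equation}
once $d/r_s$ is chosen large enough.

{\it More than $m$ electrons within $2d$.} Split at radii $2d$ and $3d$, so that $k>m$. Drop the kinetic energy of the inner electrons and fix their positions $x_i$. Their mutual repulsion is at least $k^2/20d$, and their interaction with the test charge is at least $-Cqk/D$.

No outer electron lies within $d$, so $\varphi'_D(0)\le\varphi'_d(0)$. Equation (\ref{newton}) with radius $nd$ gives
\[
\sum_i\varphi'(x_i)-q\varphi'_D(0)\ge\int\varphi'\sigma+\sum_{i\,{\rm inner}}\sum_{j\,{\rm outer}}w_{nd}(|x_i-x_j|)-\frac{Ck}{r_s},
\]
where $\sigma=\sum_i\beta_{nd}(\cdot-x_i)-q\beta_d$. This density is nonnegative because $k>qn^3$. Each outer electron in the shell contributes at least $k/24d$ to the double sum, which exceeds its localization error. The error of the inner electrons is at most $Ck/d^2$.

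We apply Eq.~(\ref{sigma}) to the outer electrons, with $n$ so large that its term $Ck^2/nd$ is at most $k^2/40d$. With Eq.~(\ref{step}),
\begin{equation}
{\cal H}\ge\min_k\left[E_M+\frac{k^2}{40d}-\frac{Ck}{r_s}\right]\ge E_M-\frac C{r_s}
\label{dense}
\end{equation}
on states supported in this region.

The two regions are joined by a partition of unity in the distance of the $(m+1)$--th electron, at a cost $C/d^2$. In the ground state of ${\cal H}$, Eqs.~(\ref{sparse}) and (\ref{dense}) give
\[
\min\{1/r_s,\ E_M-C/r_s-E'\}\le C/d^2.
\]
Since $C/d^2<1/r_s$, it follows that $E'\ge E_M-C/r_s$. This is Eq.~(\ref{test}).

\section{Electrons bound to a free positron}

\subsection{Multiplier inequality}

In relative coordinates $y_i=x_i-x_0$, with $r_i=|y_i|$ and $p_i=-i\nabla_{y_i}$, a positron and $k$ electrons in empty space have the internal Hamiltonian
\begin{equation}
h_k=\frac12\sum_ip_i^2+\frac12\Bigl(\sum_ip_i\Bigr)^2-\sum_i\frac1{r_i}+\sum_{i<j}\frac1{r_{ij}}.
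\end{equation}
Let $\epsilon_k$ be the bottom of its fermionic spectrum, so that $\epsilon_0=0$ and $\epsilon_1=-1/4$. It is a classical variational result that $\epsilon_2<\epsilon_1$ \cite{Wheeler}. By standard theory \cite{RS,Agmon}, $\epsilon_2$ is therefore a simple isolated eigenvalue. Its eigenfunction $\psi_0$ is a real, rotationally invariant, exponentially decaying singlet. There is also a $t_0\ge1$ such that
\begin{equation}
h_2\ge\epsilon_2+c\quad\hbox{on states supported in }\max(r_1,r_2)\ge t_0.
\label{persson}
\end{equation}

Let $\epsilon_k(\ell)$ be the lowest eigenvalue with Dirichlet conditions at $r_i=\ell$. We show that, for all large $\ell$ and all $k\ge3$,
\begin{equation}
\epsilon_k(\ell)\ge\epsilon_2+ck^2/\ell.
\label{few}
\end{equation}
In particular, no third electron can be bound. Lieb \cite{Lieb} proved this for a fixed unit charge by multiplying the Schr\"odinger equation with $r_k$. The recoil of the positron spoils that argument for $k=3$. We repair it by also using Nam's multiplier $r_k^2$ \cite{Nam}.

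Write $\pi_i=p_i+p_k/k$ for $i<k$. These are the momenta conjugate to $y_i$ at fixed $y_k-\sum_{i<k}y_i/k$. The kinetic energy becomes $\frac12\sum\pi_i^2+\frac12(\sum\pi_i)^2+(k+1)p_k^2/2k$. On Dirichlet functions antisymmetric in the first $k-1$ electrons, Hardy's inequality $p_k^2\ge1/4r_k^2$ thus gives
\[
h_k\ge\epsilon_{k-1}(\ell)+\frac{k+1}{8kr_k^2}-\frac1{r_k}+\sum_{i<k}\frac1{r_{ik}}.
\]
Apply this to the Dirichlet ground state times $f=r_k^{\gamma/2}$, $\gamma=1,2$. The product has finite kinetic energy, again by Hardy's inequality. The right side of Eq.~(\ref{ims}) is now $\frac14\gamma^2\langle r_k^{\gamma-2}\rangle$, because the positron contributes as much as the electron. By symmetry,
\begin{equation}
[\epsilon_k(\ell)-\epsilon_{k-1}(\ell)]\langle r_1^\gamma\rangle\ge\frac{k-1}2\left\langle\frac{r_1^\gamma+r_2^\gamma}{r_{12}}\right\rangle-\langle r_1^{\gamma-1}\rangle-\left(\frac{\gamma^2}4-\frac{k+1}{8k}\right)\langle r_1^{\gamma-2}\rangle.
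\label{mult}
\end{equation}
In this section brackets refer to the Dirichlet ground state, and $u=\langle1/r_1\rangle$.

\subsection{Three electrons}

Let $r_+$ and $r_-$ be the largest and the smallest of the three radii, and define
\[
F_1=\sum_{i<j}\frac{r_i+r_j}{r_{ij}}-3,\qquad F_2=\sum_{i<j}\frac{r_i^2+r_j^2}{r_{ij}}-\sum_ir_i,\qquad z=\frac{r_+-r_-}{\sqrt{r_+r_-}}.
\]
We need three geometric inequalities:
\begin{equation}
F_1\ge\frac3{2(4+z^2)},\qquad F_2\sum_i\frac1{r_i}\ge\frac34z^2,\qquad F_2\ge\frac{r_+}8.
\label{geo}
\end{equation}
If $\vartheta_{ij}$ is the angle between $y_i$ and $y_j$, the cosine law and $(1-x)^{-1/2}\ge1+x/2$ give
\[
\frac{r_i+r_j}{r_{ij}}-1\ge\frac{r_ir_j}{(r_i+r_j)^2}(1+\cos\vartheta_{ij})\ge\frac{1+\cos\vartheta_{ij}}{4+z^2}.
\]
Since $|\sum_iy_i/r_i|^2\ge0$, the cosines sum to at least $-3/2$. This proves the first inequality.

Next let $d_{ij}^2=(r_i-r_j)^2/(r_i+r_j)$. From $(r_i^2+r_j^2)/(r_i+r_j)=\frac12(d_{ij}^2+r_i+r_j)$ we get $F_2\ge\frac12\sum_{i<j}d_{ij}^2+r_-F_1$. The $d_{ij}$ obey the triangle inequality, because $d_{ij}^2=2\int_0^\infty(r_ie^{-r_it}-r_je^{-r_jt})^2dt$. Their squares therefore sum to at least $3/2$ times any one of them, and
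\[
F_2\ge\frac34\,\frac{(r_+-r_-)^2}{r_++r_-}+r_-F_1.
\]
The first term gives the second inequality of (\ref{geo}), and the third when $r_-\le r_+/2$. When $r_->r_+/2$ we have $F_1\ge1/3$, and the last term gives the third inequality.

Suppose now that Eq.~(\ref{few}) fails for $k=3$. Then $\epsilon_3(\ell)-\epsilon_2(\ell)\le\epsilon_3(\ell)-\epsilon_2\le o(1/\ell)$ along a sequence $\ell\to\infty$. Equation (\ref{mult}), multiplied by 3, becomes
\begin{equation}
\langle F_1\rangle\le\frac u4+o(1),\qquad\langle F_2\rangle\le\frac52+o(1)\langle r_+\rangle.
\label{F12}
\end{equation}
By Eq.~(\ref{geo}), $\langle F_2\rangle\le5/2+o(1)$ and $\langle r_+\rangle\le20+o(1)$. Since $r_{ij}\le2r_+$, it follows that $\langle\sum_{i<j}1/r_{ij}\rangle\ge3/40-o(1)$.

We bound $u$ with the virial theorem. Let $T$ and $U$ be the mean kinetic and potential energies; $T$ stays bounded. Dilation gives $s^2T+sU\ge\epsilon_3$ for all $s>0$, while $T+U\to\epsilon_3$. Taking $s$ slightly below 1 shows that $2T+U\le o(1)$.

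Filling the hydrogenic levels with three electrons gives $\frac12\sum p_i^2-Z\sum1/r_i\ge-9Z^2/8$. With $Z=4u/3$ we find $\frac12\langle\sum p_i^2\rangle\ge2u^2$. The operator $\sum p_i$ is conjugate to $y_1$ at fixed $y_i-y_1$, so the hydrogen bound gives $\langle(\sum p_i)^2\rangle\ge u^2$. Hence
\[
5u^2\le2T\le3u-3/40+o(1),
\]
and eventually $u<0.58$.

Equation (\ref{geo}) and the Schwarz inequality now give $\langle z\rangle^2\le\frac43\langle F_2\rangle\cdot3u<6$. For $z\ge0$ we have $(4+z^2)^{-1}\ge(22-2\sqrt6z)/100$, because
\[
100-(4+z^2)(22-2\sqrt6z)=(z-\sqrt6)^2(2\sqrt6z+2).
\]
Therefore $\langle F_1\rangle\ge0.15$. But Eq.~(\ref{F12}) requires $\langle F_1\rangle\le0.145+o(1)$. This contradiction proves Eq.~(\ref{few}) for $k=3$.

\subsection{Four or more electrons}

If $u\ge2$, then $\langle p_i^2\rangle\ge u^2$ makes the kinetic energy exceed the attraction, and $\epsilon_k(\ell)\ge k(k-1)/4\ell$. If $u<2$, Eq.~(\ref{mult}) with $\gamma=1$ and $r_{12}\le r_1+r_2$ gives
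\[
\epsilon_k(\ell)-\epsilon_{k-1}(\ell)\ge\frac{2k-7}{4\ell}\ge\frac k{16\ell}.
\]
In either case Eq.~(\ref{few}) follows by induction, provided that we take $c\le1/32$.

\section{Impurity correlations}

\subsection{Cluster decomposition}

Let $\ell=\delta r_s$ with a small fixed $\delta$, and let $D=\ell/100$. Split the electrons at distances $\ell$ and $5\ell/4$ from the positron, and write ${\cal K}_k=H_{N-k}-E_{N-k}\ge0$. We drop the center--of--mass energy of the inner cluster and use Eq.~(\ref{v}). On a piece with $k$ inner electrons, $H^I$ minus the localization error is at least
\begin{equation}
h_k+E_{N-k}+{\cal K}_k+\sum_{i=1}^k\varphi'(x_i)-\varphi'(x_0)-C\left(\frac{k^2}L+\frac{k+{\cal N}'}{\ell^2}\right),
\label{piece}
\end{equation}
where ${\cal N}'$ counts the outer electrons in the shell. The estimates for $h_k$ are applied at fixed outer coordinates, and those for ${\cal K}_k$ at fixed inner coordinates.

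Consider first $k\ge3$, and take $\delta\le10^{-3}$. The density
\[
\sigma=\sum_i\beta_{r_s}(\cdot-x_i)-\beta_{3r_s/4}(\cdot-x_0)
\]
is nonnegative, since $3>(4/3)^3$. By Eq.~(\ref{newton}),
\[
\sum_i\varphi'(x_i)-\varphi'(x_0)\ge\int\varphi'\sigma+\sum_{j\,{\rm outer}}\left[3w_{r_s}(r_j+\tfrac54\ell)-w_{3r_s/4}(r_j)\right]-\frac{Ck}{r_s}.
\]
For $r_j\ge15\ell/4$ the bracket is nonnegative, because $w_{r_s}(4r/3)=\frac34w_{3r_s/4}(r)$. For $\ell\le r_j\le15\ell/4$ it is at least $1/3r_j-9/2r_s\ge1/12\ell$. The sum therefore absorbs the term with ${\cal N}'$.

Equation (\ref{sigma}), applied to $2\sigma$, gives $\frac12{\cal K}_k+\int\varphi'\sigma\ge-Ck^2/r_s$. Equation (\ref{step}) gives $E_{N-k}\ge E_{N-1}-Ck/r_s$. These constants do not depend on $\delta$, so for small $\delta$ the gain in Eq.~(\ref{few}) dominates:
\begin{equation}
(\ref{piece})\ \ge\ E_*+\tfrac12{\cal K}_k+ck^2/\ell\qquad(k\ge3).
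\label{big}
\end{equation}
We now fix $\delta$ such that this holds for both $\ell$ and $2\ell$.

For $k\le2$ we use $\varphi'(x_i)\ge\varphi'_D(x_i)-C/r_s$ and $\varphi'(x_0)\le\varphi'_D(x_0)$, and we bound ${\cal N}'$ by Eq.~(\ref{count}). What remains is an integral of $\varphi'_D$ against a measure of total variation at most 4. Equation (\ref{test}) with $q=8$ gives
\begin{equation}
(\ref{piece})\ \ge\ E_*+(h_k-\epsilon_2)+\tfrac12{\cal K}_k-C/r_s\qquad(k\le2).
\label{small}
\end{equation}

Together with the upper bound (\ref{upper}), these estimates yield three operator inequalities:
\begin{align}
H^I-E^I&\ge c/r_s&&\hbox{on states supported in }R_3\le2\ell,\label{op1}\\
H^I-E^I&\ge c\,1_{\{R_3>5\ell/4\}}&&\hbox{on states supported in }R_2\ge t_0,\label{op2}\\
H^I-E^I&\ge\pm\varphi_D(x_0+y)-C/r_s&&\hbox{on all states, for each fixed }y.\label{op3}
\end{align}
For the first, split with $2\ell$ in place of $\ell$; only pieces with $k\ge3$ occur. For the second, the pieces with $k\le2$ have a gap, by Eq.~(\ref{persson}) and $\epsilon_0>\epsilon_1>\epsilon_2$, and the others are nonnegative.

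For the third, the inner electrons contribute at most $Ck/D$ to $|\varphi_D|$. If $k\le N/2$, the outer contribution is controlled by $\frac12{\cal K}_k$ through Eq.~(\ref{test}). If $k>N/2$, it is itself at most $Ck/D$. Finally, $ck^2/\ell-Ck/D\ge-C/r_s$.

\subsection{The nearest electrons}

From here on, brackets refer to $\Psi$, and $\zeta$ stands for a quantity bounded by $Ce^{-c\sqrt{r_s}}$. We use exponential weights in the manner of Agmon \cite{Agmon}.

Take $f=e^{\kappa(2\ell-R_3)_+}-1$. Equations (\ref{ims}) and (\ref{op1}) give $(c/r_s)\langle f^2\rangle\le2\kappa^2(\langle f^2\rangle+1)$. With $\kappa^2=c/4r_s$ we obtain $\langle f^2\rangle\le1$, and so
\begin{equation}
P(R_3\le3\ell/2)\le\zeta.
\label{tail3}
\end{equation}
Next take $f=(e^{\kappa\sqrt t}-e^{\kappa\sqrt{t_0}})_+$, with $t=\min(R_2,\ell)$ and a new constant $\kappa\le1$. Equations (\ref{ims}) and (\ref{op2}) give
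\[
c\langle f^2\rangle\le\kappa^2\langle f^2\rangle+C+ce^{2\kappa\sqrt\ell}P(R_3\le5\ell/4).
\]
For small $\kappa$, Eq.~(\ref{tail3}) then implies
\begin{equation}
\bigl\langle e^{2\kappa\sqrt{\min(R_2,\ell)}}\bigr\rangle\le C.
\label{tail2}
\end{equation}
This proves Eq.~(\ref{res1}).

\subsection{Fluctuations of the potential}

Write $\|f\|_p=\langle|f|^p\rangle^{1/p}$. We show that, for each $p$,
\begin{equation}
\sup_y\|\varphi_D(x_0+y)\|_p\le C_p/r_s,\qquad\|{\cal N}_D(x_0)\|_p\le C_p.
\label{moments}
\end{equation}
Let $p\ge2$ and $\Lambda=1+r_s\sup_y\|\varphi_D(x_0+y)\|_{p+1}$, which is finite for each $N$. Equation (\ref{count}) gives $\|{\cal N}_d(x_0+y)\|_{p+1}\le C\Lambda(d/r_s)^3$ for $d\ge D$.

Consider $t=\pm r_s\varphi_D(x_0+y)$. Its gradient with respect to electron $j$ is at most $Cr_s(|x_0+y-x_j|+D)^{-2}$. Summing over dyadic shells gives $\|\sum_{j\ge1}|\nabla_jt|^2\|_{p+1}\le C\Lambda r_s^{-2}$.

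For the positron gradient, Eq.~(\ref{newton}) shows that $\varphi_D$ equals $\beta_D*\varphi_D+\sum_j(\beta_D*w_D)(\cdot-x_j)$ up to a constant. Hence $|\nabla\varphi_D|$ is at most $C{\cal N}_{2D}/D^2$ plus $3/D$ times a spherical mean of $|\varphi_D|$. It follows that $\|\nabla_0t\|_{p+1}\le C\Lambda/r_s$.

Now use $f=t_+^{p/2}$ in Eqs.~(\ref{ims}) and (\ref{op3}). By H\"older's inequality,
\[
\langle t_+^{p+1}\rangle\le C\langle t_+^p\rangle+C_pr_s\langle t_+^{p-2}|\nabla t|^2\rangle\le C_p\Lambda^p.
\]
Adding both signs and taking the supremum over $y$ gives $(\Lambda-1)^{p+1}\le C_p\Lambda^p$. Thus $\Lambda$ is bounded, which proves Eq.~(\ref{moments}).

\subsection{Effective equation for the ion}

We single out electrons 1 and 2, and let $\varphi'$ be the potential of the others. Put $|y|=\max(r_1,r_2)$, $r'=\min_{j\ge3}r_j$, and
\[
{\cal G}=\{|y|<\ell/20,\ r'>\ell\}.
\]
The regions ${\cal G}$ belonging to different pairs are disjoint. Antisymmetrization therefore preserves the energy of functions supported in ${\cal G}$, and $H^I\ge E^I$ on all such functions that are antisymmetric in each of the two groups.

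Let $J$ be a Lipschitz cutoff in $|y|$ and $r'$. It equals 1 for $|y|\le\ell/100$ and $r'\ge3\ell/2$, and vanishes unless $|y|\le\ell/50$ and $r'\ge5\ell/4$. For $\Phi=\binom N2^{1/2}J\Psi$, Eqs.~(\ref{ims}), (\ref{tail3}), and (\ref{tail2}) give
\begin{equation}
1-\zeta\le\|\Phi\|^2\le1,\qquad\langle\Phi,(H^I-E^I)\Phi\rangle\le\zeta.
\label{Phi}
\end{equation}

Introduce the center of mass $X=x_0+(y_1+y_2)/3$. On ${\cal G}$ we have $H^I-E^I={\cal L}+W$, where
\begin{align}
{\cal L}&=(h_2-\epsilon_2)+K,\\
K&=H_{N-2}-\tfrac16\nabla_X^2+\varphi'(X)-v_0+\epsilon_2-E^I,\\
W&=\varphi'(x_1)+\varphi'(x_2)-\varphi'(x_0)-\varphi'(X)+O(|y|^2/L^3).
\end{align}
The last term of $W$ is the remainder in Eq.~(\ref{v}) and depends only on $y_1$ and $y_2$. We regard ${\cal L}$ as an operator on the tensor product of the space of $h_2$ and the space of $X,x_3,\dots,x_N$. We set $W=0$ if $|y|\ge\ell/20$ or if one of the other electrons is within $\ell/2$ of $X$; this changes nothing on ${\cal G}$. Equations (\ref{insert}) and (\ref{upper}) give
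\begin{equation}
K\ge E_*-E^I-Cr_s^{-3/2}\ge-Cr_s^{-3/2}.
\label{K}
\end{equation}

Where $W\ne0$, consider the ball of radius $\ell/4$ about $X$. In it, $\varphi'-\varphi'_D$ is a constant of order $1/r_s$, and $\varphi'(x)-\frac{2\pi}3(N-2)L^{-3}|x-X|^2$ is harmonic. The interior gradient estimate for harmonic functions gives
\begin{equation}
|W|\le C|y|{\cal F},\qquad{\cal F}=r_s^{-2}+r_s^{-1}(\beta_{\ell/4}*|\varphi'_D|)(X).
\label{W}
\end{equation}
On ${\cal G}$ we have $|y|=R_2$ and ${\cal F}\le Cr_s^{-2}+Cr_s^{-1}(\beta_{\ell/2}*|\varphi_D|)(x_0)$. Equations (\ref{tail2}) and (\ref{moments}) and the Schwarz inequality yield
\begin{equation}
\|{\cal F}\Phi\|+\|W\Phi\|\le Cr_s^{-2}.
\label{WPhi}
\end{equation}

The function $\Phi$ solves the Schr\"odinger equation up to a very small remainder:
\begin{equation}
({\cal L}+W)\Phi={\cal R},\qquad\|({\cal L}+1)^{-1/2}{\cal R}\|\le\zeta.
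\label{weak}
\end{equation}
To see this, let $\tilde J$ be a Lipschitz cutoff supported in ${\cal G}$ and equal to 1 near the support of $J$. For a test function $\Xi$ we have $\langle\Xi,{\cal R}\rangle=\langle\tilde J\Xi,(H^I-E^I)\Phi\rangle$. The Schwarz inequality for the nonnegative form $H^I-E^I$, with Eq.~(\ref{Phi}), gives
\[
|\langle\Xi,{\cal R}\rangle|^2\le\zeta\,\langle\tilde J\Xi,({\cal L}+W)\tilde J\Xi\rangle.
\]
Equation (\ref{test}) implies $W\le{\cal K}_2+C/r_s$ on ${\cal G}$. With Eqs.~(\ref{upper}) and (\ref{step}) it also implies $K\ge\frac12{\cal K}_2-C/r_s$. Hence $W\le C({\cal L}+1)$ on ${\cal G}$. Since ${\cal L}+1\ge\frac12$, the localization formula removes $\tilde J$ at the cost of a constant factor. The right side is thus at most $\zeta\langle\Xi,({\cal L}+1)\Xi\rangle$, as claimed.

\subsection{Impurity energetics}

Equations (\ref{Phi}), (\ref{K}), and (\ref{WPhi}) give $E_*-E^I\le Cr_s^{-3/2}$. Together with Eq.~(\ref{upper}), this proves Eq.~(\ref{res3}).

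The correlation energy is $\mu^I_N=E^I-E_N$. It contains the electron removal energy, which may fluctuate with $N$. We therefore average over $N$ at fixed $r_s$. Let $e_N$ be the energy of $N$ electrons in their own box, of side $L_N$, and let $s=L_{N-1}/L_N=1-1/3N+O(N^{-2})$. Using the rescaled ground state of each box as a trial state in the other gives
\[
E_{N-1}\le s\,e_{N-1}\le E_{N-1}+(s^{-1}-1)T.
\]
Here $E_{N-1}$ and its kinetic part $T$ refer to the box $L_N$. Equation (\ref{cl}) gives $T\le CNr_s^{-3/2}$, and so
\begin{equation}
\mu_N^I=\epsilon_2+(e_{N-1}-e_N)-(1-s)e_{N-1}+O(r_s^{-3/2}).
\label{muN}
\end{equation}

The classical periodic energy has a thermodynamic limit, $E_N^{\rm cl}/N\to-\alpha/r_s$, equal to that of classical jellium \cite{LLS}. The bcc lattice and the bound of Lieb and Narnhofer \cite{LN} give $0.8959\le\alpha\le0.9$. By Eq.~(\ref{cl}), $e_N/N=-\alpha/r_s+O(r_s^{-3/2})$ for large $N$. On averaging Eq.~(\ref{muN}), the second term telescopes to $\alpha/r_s$ and the third gives $\alpha/3r_s$. Every limit point $\mu^I$ of the arithmetic means of $\mu_N^I$ therefore satisfies
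\begin{equation}
\mu^I=\epsilon_2+\frac{4\alpha}{3r_s}+O(r_s^{-3/2}),\qquad1.194\le\frac{4\alpha}3\le1.2.
\label{mu}
\end{equation}
If $\mu_N^I$ converges, its limit is $\mu^I$. The correction is the price of taking one unit of charge out of the gas.

\section{Annihilation rates}

\subsection{Continuity at contact}

Energy estimates do not control a contact density directly. We first show that
\begin{equation}
\rho\,|g^{\rm IB}(y)-g^{\rm IB}(0)|\le C|y|^{1/4}\qquad(|y|\le1).
\label{holder}
\end{equation}
The nonnegative operators $-\frac12\nabla_0^2$ and $H_N-E_N$ commute, and $|E^I-E_N|\le C$. The Schr\"odinger equation therefore gives $\|\nabla_0^2\Psi\|\le2\|\varphi(x_0)\Psi\|+C$. By Eq.~(\ref{newton}),
\[
|\varphi(x_0)|\le|\varphi_D(x_0)|+C+{\cal N}_D(x_0)+\sum_{r_j<1}1/r_j.
\]

Tile the box with cubes of side between 1 and 2, and enlarge each by 1 in every direction. Let $n_\Gamma$ be the number of electrons in an enlarged cube $\Gamma$, so that $n_\Gamma\le{\cal N}_D(x_0)$ for $x_0\in\Gamma$. Define
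\[
Y=\int dx_1\cdots dx_N\sum_\Gamma n_\Gamma^2\,\|\Psi\|^2_{C^{1/4}(\Gamma)},
\]
where the H\"older norm is taken in $x_0$ and spin sums are implied. Since $1/r$ is locally square integrable, Eq.~(\ref{moments}) gives $\|\nabla_0^2\Psi\|^2\le C+CY$.

On each cube, Sobolev interpolation gives $\|f\|_{C^{1/4}}\le C\|f\|_{H^2}^{7/8}\|f\|_{L^2}^{1/8}$. By Young's inequality, for any $s>0$,
\[
Y\le s\,(1+\|\nabla_0^2\Psi\|^2)+C_s\langle{\cal N}_D(x_0)^{16}\rangle.
\]
For small $s$ the last two estimates and Eq.~(\ref{moments}) give $Y\le C$. Now $\rho g^{\rm IB}(y)$ is the integral over the electrons of $\sum_j|\Psi|^2$ at $x_0=x_j-y$. The left side of Eq.~(\ref{holder}) is thus at most $CY|y|^{1/4}$, as required.

\subsection{The contact value}

Let $a=r_s^{-16}$ and $\Delta_a=\beta_a(y_1)+\beta_a(y_2)$. By Eq.~(\ref{holder}), we may average $g^{\rm IB}$ over $\beta_a$. Configurations on which the cutoffs $J$ are not 1 contribute at most $Ca^{-3}\|{\cal N}_D\|_2\,\zeta^{1/2}$. Hence
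\begin{equation}
\rho g^{\rm IB}(0)=\langle\Phi,\Delta_a\Phi\rangle+O(r_s^{-4}).
\label{g1}
\end{equation}
Write $\Delta_0=\delta(y_1)+\delta(y_2)$. By Sobolev's inequality in the three--dimensional variables $y_1$ and $y_2$, the form $\Delta_a$ is bounded on $H^2(\mathbb R^6)$ uniformly in $a$, and it differs there from $\Delta_0$ by $O(a^{1/2})$. The space $H^2(\mathbb R^6)$ is the domain of $h_2$.

Let $Q=1-|\psi_0\rangle\langle\psi_0|$ and $G=(h_2-\epsilon_2)^{-1}Q$, and decompose $\Phi=\psi_0\otimes\xi+Q\Phi$. On the range of $Q$, the operator ${\cal L}$ is bounded below by half the gap of $h_2$, by Eq.~(\ref{K}). Equation (\ref{weak}) gives
\begin{equation}
Q\Phi=\Phi_1+\Phi_2,\qquad\Phi_1=-{\cal L}^{-1}QW\Phi,\qquad\|\Phi_2\|\le\zeta.
\end{equation}
Since $h_2$ commutes with $K$, Eq.~(\ref{WPhi}) gives $\|\Phi_1\|+\|h_2\Phi_1\|\le Cr_s^{-2}$. Thus $\|\xi\|^2=1-O(r_s^{-4})$ and $\langle\Phi_1,\Delta_a\Phi_1\rangle=O(r_s^{-4})$. Terms with $\Phi_2$ are at most $Ca^{-3}\zeta$. Therefore
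\begin{equation}
\rho g^{\rm IB}(0)=\langle\psi_0,\Delta_0\psi_0\rangle-2\,{\rm Re}\,\langle{\cal L}^{-1}(Q\Delta_a\psi_0\otimes\xi),W\Phi\rangle+O(r_s^{-4}).
\label{g2}
\end{equation}

Put $\eta=G\Delta_a\psi_0$. We need $\|\omega\eta\|\le C$ uniformly in $a$, where $\omega=(1+r_1^2+r_2^2)^{1/2}$. The operator $\tilde h=h_2-\epsilon_2+1-Q$ maps $L^2$ isomorphically onto $H^{-2}$, and $\tilde h\eta=Q\Delta_a\psi_0$ is bounded in $H^{-2}$. So $\eta$ is bounded in $L^2$. Further,
\[
\tilde h\,\omega\eta=\omega Q\Delta_a\psi_0+[\tilde h,\omega]\eta.
\]
Both terms are bounded in $H^{-2}$, because $\omega\psi_0\in H^2$ and $\omega$ has bounded derivatives. This gives the required bound.

We now simplify Eq.~(\ref{g2}) in two steps. First,
\[
{\cal L}^{-1}(Q\Delta_a\psi_0\otimes\xi)=\eta\otimes\xi-{\cal L}^{-1}(\eta\otimes K\xi).
\]
Projecting Eq.~(\ref{weak}) on $\psi_0$ shows that $K\xi$ is a vector of norm $O(r_s^{-2})$ plus $(K+1)^{1/2}$ times a vector of norm $\zeta$. The last term above thus has norm $O(r_s^{-2})$, and contributes $O(r_s^{-4})$ to Eq.~(\ref{g2}). Second, Eqs.~(\ref{W}) and (\ref{WPhi}) give
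\[
|\langle\eta\otimes\xi,WQ\Phi\rangle|\le C\|\omega\eta\|\,\|{\cal F}\xi\|\,\|Q\Phi\|\le Cr_s^{-4},
\]
where $\|{\cal F}\xi\|\le\|{\cal F}\Phi\|$ because ${\cal F}$ does not depend on $y_1$ or $y_2$.

It remains to evaluate $\langle\eta\otimes\xi,W\psi_0\otimes\xi\rangle$. Both $\eta$ and $\psi_0$ are real and rotationally invariant, so $W$ may be averaged over rotations of the ion about $X$. On the support of $\xi$ no other electron is within $\ell/2$ of $X$. By Newton's theorem the average of $\varphi'(x_i)$ is exactly $\varphi'(X)+\frac{2\pi}3(N-2)L^{-3}|x_i-X|^2$. {\it All dependence on the positions of the other electrons drops out.\/} The averaged $W$ is $\Theta/2r_s^3+O(|y|^2/L^3)$, where
\begin{equation}
\Theta=|x_1-X|^2+|x_2-X|^2-|x_0-X|^2=\tfrac19\left(5r_{12}^2-r_1^2-r_2^2\right).
\end{equation}
Since $\psi_0$ decays exponentially, the restriction $|y|<\ell/20$ can be removed at a cost $\zeta$. Finally, $\langle\eta,\Theta\psi_0\rangle=\langle\psi_0,\Delta_0G\Theta\psi_0\rangle+O(a^{1/2})$, because $G\Theta\psi_0\in H^2$. We obtain
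\[
\rho g^{\rm IB}(0)=\langle\psi_0,\Delta_0\psi_0\rangle-r_s^{-3}\langle\psi_0,\Delta_0G\Theta\psi_0\rangle+O(r_s^{-4}).
\]
This is Eq.~(\ref{res2}), with
\begin{equation}
A=\frac{4\pi}3\langle\psi_0,\Delta_0\psi_0\rangle,\qquad B=-\frac{4\pi}3\langle\psi_0,\Delta_0G\Theta\psi_0\rangle.
\label{AB}
\end{equation}

\subsection{Comparison with earlier results}

The published three--body values \cite{PCK} are $\epsilon_2=-0.262005$ and $\langle\delta(y_1)\rangle=0.0207332$, which give $A=0.173694$. They are not used in the proofs. We have not evaluated $B$ numerically; it requires only the solution of one inhomogeneous three--body equation. By Eq.~(\ref{tau}),
\begin{equation}
\frac1\tau=12A\left[1+\frac B{Ar_s^3}+O(r_s^{-4})\right]\times10^9\,{\rm sec}^{-1},\qquad12A\approx2.08.
\end{equation}

The leading term is the one imposed in Ref.~\onlinecite{DLNP}. That fit continues with $1.756\,r_s^{8/3}-7.370\,r_s^{7/3}+\ldots$, and the fit of Ref.~\onlinecite{BN} contains a term $r_s^{5/2}$. Equation (\ref{res2}) shows that the exact function has no term between $r_s^3$ and $r_s^0$. Both fits were designed for metallic densities, and their corrections to the Ps$^-$ rate decay too slowly when they are extrapolated.

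The energy fit of Ref.~\onlinecite{DLNP} does better. Expanded at large $r_s$ it reads $-0.262005+1.24/r_s$, which is within about 4\% of the coefficient in Eq.~(\ref{mu}).

\section{Summary}

We have determined the state of a positron in the electron gas in the low--density limit, which the hypernetted chain theory of Ref.~\onlinecite{ADK} had to leave open. The bound object is Ps$^-$, and the probability of finding a neutral positronium atom or a larger cluster is smaller than any power of $1/r_s$. We have also obtained the first corrections to the annihilation rate and to the correlation energy. Neither requires knowledge of the phase of the background. The first is fixed by Poisson's equation and the free ion, and the second by the classical Madelung energy.

The results are asymptotic, and we have not estimated the constants in the error terms. They do not locate the density at which binding sets in, and they do not replace Monte Carlo data in the metallic range. They give exact conditions that an interpolation between those data and the dilute limit should satisfy.

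\begin{thebibliography}{99}
\bibitem{Ferrell} R. A. Ferrell, Rev. Mod. Phys. {\bf 28}, 308 (1956).
\bibitem{ADK} V. Apaja, S. Denk, and E. Krotscheck, Phys. Rev. B {\bf 68}, 195118 (2003).
\bibitem{BN} E. Boro\'nski and R. M. Nieminen, Phys. Rev. B {\bf 34}, 3820 (1986).
\bibitem{Kahana} S. Kahana, Phys. Rev. {\bf 129}, 1622 (1963).
\bibitem{AP} J. Arponen and E. Pajanne, Ann. Phys. (N.Y.) {\bf 121}, 343 (1979).
\bibitem{Lantto} L. J. Lantto, Phys. Rev. B {\bf 36}, 5160 (1987).
\bibitem{LJ} D. N. Lowy and A. D. Jackson, Phys. Rev. B {\bf 12}, 1689 (1975).
\bibitem{DLNP} N. D. Drummond, P. L\'opez R\'{\i}os, R. J. Needs, and C. J. Pickard, Phys. Rev. Lett. {\bf 107}, 207402 (2011).
\bibitem{Ferrante} G. Ferrante, Phys. Rev. {\bf 170}, 76 (1968).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators\/} (Springer, Berlin, 1987), Chap.~3.
\bibitem{LLS} M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. B {\bf 100}, 035127 (2019), Theorem~1 and references therein.
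\bibitem{Thoma} E. Thoma, Commun. Pure Appl. Math. {\bf 77}, 3227 (2024).
\bibitem{Onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939).
\bibitem{Wheeler} J. A. Wheeler, Ann. N.Y. Acad. Sci. {\bf 48}, 219 (1946); E. A. Hylleraas, Phys. Rev. {\bf 71}, 491 (1947).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV\/} (Academic, New York, 1978), Chap.~XIII.
\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second--Order Elliptic Equations\/} (Princeton University Press, 1982).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. A {\bf 29}, 3018 (1984).
\bibitem{Nam} P. T. Nam, Commun. Math. Phys. {\bf 312}, 427 (2012).
\bibitem{LN} E. H. Lieb and H. Narnhofer, J. Stat. Phys. {\bf 12}, 291 (1975).
\bibitem{PCK} M. Puchalski, A. Czarnecki, and S. G. Karshenboim, Phys. Rev. Lett. {\bf 99}, 203401 (2007).
\end{thebibliography}

\end{document}
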